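\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Meq}{\mathbb{M}^{\mathrm{eq}}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pow}{Pow}

\title{\textbf{Stably embedded sets in $\Th(\mathbb{N},\cdot)$ and in products}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the stably embedded sets of Skolem arithmetic, allowing arbitrary parameters, imaginary sorts, and type-definable sets. Stonestrom had treated the $\varnothing$-definable sets of real tuples. We show that every definable set is determined, up to interdefinability, by a pair of supernatural numbers, and that it is stably embedded exactly when it is interdefinable with the set of divisors of a single supernatural number. For type-definable sets the same description holds away from finitely many primes. The main tool is a local-global criterion for stable embeddedness, valid in direct products and weak direct powers of arbitrary structures with two distinct constants.
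\end{abstract}

\setcounter{section}{-1}
\section{Notation}

Let $L$ be a language with constants $0$ and $1$, and let $I$ be an infinite set. A \emph{product} is either the direct product of $L$-structures $(A_i)_{i\in I}$, or the weak direct power of one $L$-structure, which consists of the $I$-tuples that are $0$ at all but finitely many indices. We require $0\neq1$ in every factor. A product carries a predicate $\phi^{\geqslant k}(v)$ for each $L$-formula $\phi(v)$ and $k\in\omega$, saying that $\phi$ holds at $k$ or more indices.

Let $\M$ be a monster model of the theory of a product. We take it $\kappa$-saturated and strongly $\kappa$-homogeneous for a strong limit cardinal $\kappa>|L|+\aleph_0$, and `small' means of size less than $\kappa$. Letters may denote finite tuples. A type-definable set is always non-empty, lies in one sort, and is defined over a small set; if it is small then it is finite. We compute $\dcl$ and $\acl$ in $\Meq$ and write $BD$ for $B\cup D$. Sets $D$ and $E$ are \emph{interdefinable over $C$} if $\dcl(CD)=\dcl(CE)$. The \emph{trace} of $Z$ on $E$ is $Z\cap E$. A set $D$, type-definable over $C$, is \emph{stably embedded over $C$} if, for every $k$, each definable set has the same trace on $D^k$ as some $CD$-definable set.

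An element of a product that is $1$ at one index and $0$ elsewhere will be called a \emph{prime}. The elements that vanish at all other indices form a copy of the corresponding factor. These notions are definable, so $\M$ has a set of primes $\PP$ and uniformly definable $L$-structures $F_p\subseteq\M$ for $p\in\PP$, the \emph{fibres}. A tuple $x\in\M^n$ is determined by its parts $x_p\in F_p^n$, and $\supp(x)=\{p:x_p\neq0\}$. We put $D_p=\{d_p:d\in D\}$ and write $\dcl_p$ for definable closure in the $L$-structure $F_p$. A \emph{local element} is a pair $(p,y)$ with $y\in F_p^n$. A definable \emph{family} $X=(X_p)_{p\in Q}$ is a definable set $Q\subseteq\PP$ together with a definable set of local elements whose fibre over $p\in Q$ is $X_p$. Its \emph{box} is
$$\textstyle\prod_QX=\{x\in\M^n:x_p\in X_p\text{ for }p\in Q,\text{ and }x_p=0\text{ for }p\notin Q\}.$$

Skolem arithmetic is the theory $T=\Th(\mathbb{N},\cdot)$. Prime factorization identifies $(\mathbb{N},\cdot)$ with the weak direct power of $(\omega,+,0,1)$, and the two have the same $\varnothing$-definable sets \cite[Section 2.1]{Sto}. We write models of $T$ additively. Thus $0$ is the unit of the monoid, $F_p$ is the set of powers of $p$, viewed as a model of Presburger arithmetic, and the pointwise order $\leqslant$ is divisibility.

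\section{Introduction}

Stonestrom \cite[Theorem 3.4]{Sto} proved that a $\varnothing$-definable set of real tuples in $T$ is stably embedded exactly when it is interdefinable with a point, with the squarefree elements, or with the whole model. Once parameters are allowed there are many more examples, such as the divisors of any non-standard element. We determine all of them, in every sort of $T^{\mathrm{eq}}$, and we replace definability by type-definability.

A \emph{supernatural number} in a model of $T$ is a definable function $a$ assigning to each prime $p$ an exponent $a_p\in F_p\cup\{\infty\}$. Let $\Div(a)$ be the set of its divisors in $\M$, and let $\Pow(a)$ be the set of non-trivial prime powers dividing it. Fix a small set $C=\acl(C)$. Theorem \ref{thm:def} shows that every $C$-definable set $D\subseteq\Meq$ is interdefinable over $C$ with
$$\Div(a)\cup\Pow(b)$$
for some $C$-definable $a\leqslant b$, and says exactly when two pairs give the same definable closure. It also shows that $D$ is stably embedded if and only if, for some $n\in\omega$, we have $b_p\leqslant na_p$ at all but finitely many primes. Theorem \ref{thm:typedef} shows that a set type-definable over $C$ is stably embedded over $C$ if and only if it is interdefinable over $C$ with a set
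$$\Div(a)\cup H_1\cup\dots\cup H_s\cup Y_0.$$
Here the $H_i$ are type-definable initial segments of finitely many fibres, and $Y_0$ is a small subset of those fibres. Over $\varnothing$ the only supernatural numbers are constants, and Stonestrom's three classes come from the constants $0$, $1$ and $\infty$. Type-definability is the natural limit for a classification of this kind: for unions of definable sets, stable embeddedness is no longer a property of the definable closure (Remark \ref{rem:limit}).

Much of the argument has nothing to do with arithmetic. Theorem \ref{thm:product} characterizes the stably embedded type-definable sets of real tuples in any product. Such a set must project to a stably embedded set in each fibre, and away from finitely many primes it must be interdefinable with a definable box, up to a finite set. The theorem applies, for instance, to the rings $\prod_p\mathbb{F}_p$ and $\prod_p\mathbb{Z}_p$, where the fibres are the ideals generated by minimal idempotents. We treat imaginary sorts only for $T$.

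The second main theorem of \cite{Sto} is weak elimination of imaginaries for $T$, which we use in Section 4. Derakhshan and Hrushovski \cite{DH} extended it to general products. They also show that certain sorts of a product, such as its Boolean algebra, are stably embedded. Kami\'nski \cite{Kam} gives a normal form for the $\varnothing$-definable sets of $T$, and Engler and Zayton \cite{EZ} study its one-dimensional self-interpretations. We know of no earlier classification of stably embedded sets with parameters, either for $T$ or for products. Two of our devices adapt ideas from \cite{Sto}: producing conjugates by changing a tuple at a few primes, and coding definable sets of primes by elements.

Section 2 collects the tools, and Section 3 proves the criterion for products. Section 4 reduces imaginary sets in $T$ to real ones, and Section 5 gives the classification for $T$. Appendix A contains three standard facts about stable embeddedness.

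\section{Lemmas and constructions}

In Sections 2 and 3, $\M$ is the monster model of an arbitrary product unless we say otherwise. We fix a small set $C\subseteq\M$ that contains every prime algebraic over it; by Lemma \ref{A:acl} this costs nothing. Then $\PP\setminus C$ is type-definable over $C$, and each of its elements has unboundedly many conjugates over $C$.

\subsection{Quantifier elimination}

\begin{fact}[Mostowski \cite{Mos}, Feferman and Vaught \cite{FV}]\label{qe}
In a product, every formula is equivalent to a Boolean combination of formulas $\phi^{\geqslant k}$.
\end{fact}

For direct products see also \cite[Section 2]{DH}, and for $T$ see \cite[Theorem A.4]{Sto}. Call a set of primes \emph{bounded} if it is contained in the support of some element.

\begin{remark}[Gluing]\label{glue}
Let $Q$ be a bounded definable set of primes. Let $\theta(p,y)$ be a formula with parameters that has a solution $y\in F_p^n$ for each $p\in Q$. Then any $x\in\M^n$ can be changed on $Q$ so that $\theta(p,x_p)$ holds for all $p\in Q$. This is a first-order scheme, true in every product.

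In particular we can patch two tuples along any definable $Q$, and form the restriction $x|_Q$, which agrees with $x$ on $Q$ and vanishes elsewhere. By saturation, a non-empty box $\prod_QX$ has an element with prescribed values in $X_p$ at any small set of primes $p\in Q$.
\end{remark}

\begin{lemma}\label{local}
Let $B\subseteq\M$. Every $B$-definable set of local elements has the form $\{(p,y):F_p\models\psi(y,b_p)\}$ for an $L$-formula $\psi$ and a tuple $b$ from $B$.
\end{lemma}
\begin{proof}
By Fact \ref{qe} it is enough to treat $\phi^{\geqslant k}(p,y,b)$. The tuple $(p,y,b)$ has part $(1,y,b_p)$ at $p$, and part $(0,0,b_q)$ at each $q\neq p$. The number of all primes $q$ with $F_q\models\phi(0,0,b_q)$ does not depend on $(p,y)$. So the truth of $\phi^{\geqslant k}(p,y,b)$ depends only on the truth in $F_p$ of $\phi(1,y,b_p)$ and $\phi(0,0,b_p)$.
\end{proof}

Consequently, the $Bp$-definable subsets of $F_p^n$ are those that are $L$-definable over $B_p$, and $F_p\cap\dcl(Bp)=\dcl_p(B_p)$. Also $(p,y)\equiv_B(q,z)$ holds exactly when $(y,B_p)$ and $(z,B_q)$ have the same $L$-type.

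\subsection{Conjugates}

\begin{lemma}\label{swap}
Suppose $x$ and $x'$ agree outside a finite set $S$ of primes. If there is a permutation $\tau$ of $S$ with $(p,x'_p)\equiv_B(\tau p,x_{\tau p})$ for all $p\in S$, then $x\equiv_Bx'$.
\end{lemma}
\begin{proof}
For $b$ from $B$, any $L$-formula holds of $(x,b)$ and of $(x',b)$ at equally many primes. Apply Fact \ref{qe}.
\end{proof}

\begin{lemma}\label{aclprime}
If $D\subseteq\Meq$ is invariant under $\Aut(\M/C)$, then every prime in $\acl(CD)$ lies in $\dcl(CD)$.
\end{lemma}
\begin{proof}
Let $p\notin C$ be algebraic over $Ce$, with $e$ a tuple from $D$. Let $K$ be its finite set of conjugates over $Ce$; then $K\cap C=\varnothing$. By Lemma \ref{local}, two primes other than $p$ that are conjugate over $C$ are conjugate over $Cp$. So all orbits of $\Aut(\M/Cp)$ on $\PP\setminus(C\cup\{p\})$ are infinite. When a group acts with all orbits infinite, any finite set can be moved off itself \cite{Neu}. Hence some $\sigma\in\Aut(\M/Cp)$ satisfies $K\cap\sigma K=\{p\}$, and $p\in\dcl(C,e,\sigma e)$.
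\end{proof}

For $D\subseteq\M^n$ type-definable over $C$, define
$$W(D)=\{p\in\PP\setminus C:d_p\neq d'_p\text{ for some }d,d'\in D\text{ with }d\equiv_Cd'\}.$$
This set is type-definable over $C$.

\begin{lemma}\label{moving}
We have $W(D)\subseteq\dcl(CD)$. Moreover, $W(D)$ contains every prime $p\notin C$ for which $D_p$ is infinite.
\end{lemma}
\begin{proof}
Let $d,d'$ witness $p\in W(D)$. Choose $\sigma\in\Aut(\M/C)$ with $\sigma d'=d$ and put $q=\sigma p$, so that $(q,d_q)\equiv_C(p,d'_p)$. Obtain $d''$ from $d$ by changing its $p$-part to $d'_p$ and, if $q\neq p$, changing its $q$-part to $\sigma(d_p)$. By Lemma \ref{swap}, $d''\equiv_Cd$, so $d''\in D$. The set of primes at which $d$ and $d''$ differ is finite and contains $p$. Thus $p\in\dcl(CD)$ by Lemma \ref{aclprime}.

If $D_p$ is infinite then it is not small, so it contains distinct $y\equiv_{Cp}y'$. Take $d\in D$ with $d_p=y$ and change its $p$-part to $y'$. By Lemma \ref{swap} the result is conjugate to $d$ over $C$.
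\end{proof}

\subsection{Boxes}

The next lemma passes from definability in each fibre to definability in $\M$. Its prototype is \cite[Lemma 3.1]{Sto}.

\begin{lemma}\label{uniform}
Let $X$ be a $C$-definable family on $Q$ with non-empty box. Let $Q'\subseteq Q$ be a bounded definable set on which $|X_p|\geqslant2$, and let $Z$ be a definable family on $Q'$. If each $Z_p$ is $L$-definable over $C_pX_p$, then $Q'$ and $Z$ are definable over $C\cup\prod_QX$.
\end{lemma}
\begin{proof}
By compactness there are $L$-formulas $\psi_1,\dots,\psi_l$, a tuple $c$ from $C$ and a number $t$ with the following property: for each $p\in Q'$, some $\psi_j(y,w,c_p)$ with $w\in X_p^t$ defines $Z_p$. Let $Q_j$ be the set of $p\in Q'$ for which $j$ is the least index that works. By gluing, there is $e\in(\prod_QX)^t$ such that $\psi_j(y,e_p,c_p)$ defines $Z_p$ whenever $p\in Q_j$.

It remains to define the sets $Q_j$. Fix $x\in\prod_QX$. As $Q_j$ is bounded and $|X_p|\geqslant2$ on it, gluing gives $x'\in\prod_QX$ with $Q_j=\{p:x_p\neq x'_p\}$.
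\end{proof}

\begin{corollary}\label{boxdcl}
Let $X,Y$ be $C$-definable families on $\PP$ with non-empty boxes. Suppose that $Y_p\subseteq\dcl_p(C_pX_p)$ for all $p$, and that $|Y_p|=1$ whenever $|X_p|=1$. Then $\prod_\PP Y\subseteq\dcl(C\cup\prod_\PP X)$.
\end{corollary}
\begin{proof}
Given $x\in\prod_\PP Y$, apply Lemma \ref{uniform} to $Q'=\{p\in\supp(x):|X_p|\geqslant2\}$ and $Z_p=\{x_p\}$. At the other primes with $|X_p|\geqslant2$ we have $x_p=0$. Where $|X_p|=1$, the part $x_p$ is the unique element of $Y_p$.
\end{proof}

For a family $Y$ on $\PP$, write $\coprod Y=\{(p,y):y\in Y_p\text{ and }|Y_p|\geqslant2\}$. The partition used in the next proof is a version with parameters of the normal form in \cite{Kam}.

\begin{lemma}\label{normal}
Every non-empty $C$-definable $D\subseteq\M^n$ is a finite union of $C$-definable sets $E$ with the following property. There is a $C$-definable family $X$ on $\PP$, with non-empty box, such that $E$ is interdefinable over $C$ with $\prod_\PP X\cup\coprod(E_p)_{p\in\PP}$.
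\end{lemma}
\begin{proof}
By Fact \ref{qe}, there are $k\geqslant1$, a tuple $c$ from $C$, and $L$-formulas $\phi_j(y,c_p)$ partitioning each $F_p^n$, such that membership of $x$ in $D$ depends only on the numbers
$$k_j(x)=\min\big(k,\ |\{p:F_p\models\phi_j(x_p,c_p)\}|\big).$$
Let $E$ be one of the non-empty sets obtained by fixing all these numbers, say $k_j(x)=k_j$. Let $X_p$ be the union of the sets $\phi_j(F_p^n,c_p)$ with $k_j=k$.

For $d\in E$, form a finite set $S_d$ by choosing, for each $j$, exactly $k_j$ primes at which $d$ satisfies $\phi_j$. Then $d_p\in X_p$ for $p\notin S_d$. Moreover,
\begin{equation}\label{eq:free}
\text{if $x$ agrees with $d$ on $S_d$, and $x_p\in X_p$ for all $p\notin S_d$, then $x\in E$.}
\end{equation}

We first show that $p\in\dcl(CE)$ whenever $|E_p|\geqslant2$. By Lemma \ref{moving} we may assume $p\notin C\cup W(E)$. Let $d\in E$, and choose $q\notin S_d$ and $\sigma\in\Aut(\M/C)$ with $\sigma q=p$. As $p\notin W(E)$, we have $d_p=(\sigma d)_p=\sigma(d_q)\in X_p$. Since $d$ was arbitrary, $E_p\subseteq X_p$, and hence $|X_q|=|X_p|\geqslant2$. By \eqref{eq:free}, some element of $E$ differs from $d$ exactly at $q$. So $q\in\dcl(E)$, and applying $\sigma$ gives $p\in\dcl(E)$. It follows that $\coprod(E_p)\subseteq\dcl(CE)$.

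The set of primes where $X_p$ is empty or not contained in $E_p$ is $C$-definable, and by \eqref{eq:free} it lies in every $S_d$. At these primes replace $X_p$ by $E_p$. Now each element of $E$ can be moved into $\prod_\PP X$ by changing finitely many parts. By \eqref{eq:free}, each element of $\prod_\PP X$ can likewise be moved into $E$. In both cases the old and new parts at a changed prime $p$ lie in $E_p$, and so give elements of $\coprod(E_p)$. The lemma follows.
\end{proof}

\subsection{Presburger arithmetic}

In this subsection $F$ is a $\kappa$-saturated model of $\Th(\omega,+,0,1)$, the set $B\subseteq F$ is small, and $\dcl$ is computed in $F$. We view $F$ as the non-negative part of an ordered group, and $[0,\infty]$ means $F$. Every formula is a Boolean combination of linear inequalities and congruences \cite[Section 3.1]{Mar}. We use three standard consequences of this.
\begin{enumerate}
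\item[(P1)] Every element of $\dcl(B)$ has the form $(\ell(b)+k)/m$, with $\ell$ an integer linear form, $b$ a tuple from $B$, and $k,m$ integers.
\item[(P2)] The type of an element over $B$ is determined by its residues modulo all $m\geqslant1$ and by its order relations with the elements of $\dcl(B)$.
\item[(P3)] For each formula $\phi(v,w)$ with $|v|=1$ there is $m\geqslant1$ such that, in every model, each set $\phi(F,b)$ is a finite union of progressions $\{u+ms:s\in[0,t]\}$, where $t\in F\cup\{\infty\}$.
\end{enumerate}

\begin{lemma}\label{gap}
Let $1\leqslant h\in F$ and $a\in F\cup\{\infty\}$. If $a>nh$ for all $n\in\omega$, then $[0,a]\not\subseteq\dcl(B\cup[0,h])$.
\end{lemma}
\begin{proof}
By (P1), each element of $\dcl(B\cup[0,h])$ is within distance $nh$ of an element of $\dcl(B)$, for some $n\in\omega$. Finitely many intervals of radius $nh$ cannot cover $[0,a]$. Now use saturation.
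\end{proof}

For $Y\subseteq F^n$ type-definable over $B$, put
$$H(Y)=\{t\in F:t\leqslant|y_i-y'_i|\text{ for some }i\text{ and some }y,y'\in Y\text{ with }y\equiv_By'\}.$$
This is an initial segment, type-definable over $B$. If $Y_0\subseteq Y$ is a small set containing a realization of each type over $B$ realized in $Y$, then $Y\subseteq\dcl(Y_0\cup H(Y))$. The next lemma is an analogue of the known fact that an elementary submodel of $F$ is stably embedded exactly when it is an initial segment; see \cite{Tou}.

\begin{lemma}\label{presb}
The set $Y$ is stably embedded over $B$ if and only if $H(Y)\subseteq\dcl(BY)$. In particular, an initial segment that is type-definable over $B$ is stably embedded over $B$.
\end{lemma}
\begin{proof}
Suppose $H(Y)\subseteq\dcl(BY)$. Congruences need no parameters, so consider an inequality $\ell(y)\leqslant z$ on $Y^k$, with $z\in F\cup-F$. The subgroup $H^*$ generated by $H(Y)$ is convex. If $z\in\ell(y)+H^*$ for some $y\in Y^k$, then $|z|\in\dcl(BY)$ and we are done. Otherwise, note that $\ell(y)-\ell(y')\in H^*$ whenever $y\equiv_By'$ in $Y^k$. So the truth of the inequality depends only on the type of $y$ over $B$, and Lemma \ref{A:trace} applies.

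Conversely, suppose $Y$ is stably embedded over $B$. Let $y\equiv_By'$ in $Y$ and $y_i\leqslant z\leqslant y'_i$; it is enough to prove $z\in\dcl(BY)$. The inequality $v_i\leqslant z$ has the same trace on $Y$ as a formula over $Be$, for a tuple $e$ from $Y$ that includes $y$ and $y'$. Suppose $z\notin\dcl(Be)$. Then no element at finite distance from $z$ lies in $\dcl(Be)$. By saturation there are $u<z<u'$ in the cut of $z$ over $\dcl(Be)$, both with the same residues as $y_i$.

These elements lie between $y_i$ and $y'_i$, so (P2) gives $u\equiv_By_i$ and $u\equiv_{Be}u'$. Choose $v\equiv_By$ with $v_i=u$, and then $v'\equiv_{Be}v$ with $v'_i=u'$. Both tuples lie in $Y$, but $v_i\leqslant z<v'_i$. This contradicts the choice of $e$.

Finally, $H(Y)\subseteq Y$ if $Y$ is an initial segment.
\end{proof}

\subsection{Supernatural numbers}

In this subsection $\M\models T$. For a supernatural number $a$, the set $\Div(a)$ is the box of the family $([0,a_p])_{p\in\PP}$, and $\Pow(a)$ is the union of the sets $[0,a_p]\setminus\{0\}$. The first lemma is a coarse, uniform form of the reduction of Presburger sets to products of intervals in \cite{ClH}.

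\begin{lemma}\label{width}
For each $C$-definable family $X$ of non-empty sets on $\PP$ there is a $C$-definable supernatural number $a$ such that, over $C$, the set $\coprod X$ is interdefinable with $\Pow(a)$, and the box $\prod_\PP X$, if non-empty, is interdefinable with $\Div(a)$.
\end{lemma}
\begin{proof}
By Lemma \ref{local} and (P3), there is $m$ such that each coordinate projection of each $X_p$ is a finite union of progressions with difference $m$. So it has finitely many maximal such progressions, and their initial points lie in $\dcl_p(C_p)$. Let $a_p$ be the largest $t\in F_p\cup\{\infty\}$ such that some projection contains a progression $\{u+ms:s\in[0,t]\}$. If this is $0$ and $|X_p|\geqslant2$, put $a_p=1$ instead.

Then $a$ is $C$-definable, and $a_p=0$ exactly when $|X_p|=1$. Also $\dcl_p(C_pX_p)=\dcl_p(C_p\cup[0,a_p])$. This gives the claim about $\coprod X$, and Corollary \ref{boxdcl} gives the claim about the box.
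\end{proof}

Write $a\lesssim^*a'$ if, for some integer $n\geqslant1$, we have $a_p\leqslant na'_p$ at all but finitely many primes. Write $a\lesssim a'$ if, in addition, $n$ can be chosen so that $a_p\leqslant n\max(a'_p,1)$ at every prime. Let $\approx^*$ and $\approx$ be the associated equivalence relations.

\begin{lemma}\label{compare}
Let $a\leqslant b$ and $a'\leqslant b'$ be $C$-definable supernatural numbers. Then
$$\Div(a)\cup\Pow(b)\subseteq\dcl\big(C\cup\Div(a')\cup\Pow(b')\big)$$
if and only if $a\lesssim^*a'$ and $b\lesssim b'$.
\end{lemma}
\begin{proof}
Call the right-hand side $N$. Suppose $n$ witnesses both relations, and let $y\in\Pow(b)\cap F_p$. If $b'_p\geqslant1$, then $y$ is a sum of at most $n$ elements of $\Pow(b')$. If $b'_p=0$, then $y\leqslant n$ in $F_p$, and $p$ lies in a finite $C$-definable set, so $p\in C$. In both cases $y\in N$. Each element of $\Div(a)$ is a sum of $n$ elements of $\Div(a')$ and finitely many elements of $\Pow(b)$, so it also lies in $N$.

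Now suppose $a\not\lesssim^*a'$. By compactness there are distinct primes $p_1,p_2,\dots$, all of the same type over $C$, with $a_{p_i}>na'_{p_i}$ for all $n$. We choose $x\in\Div(a)$ by Remark \ref{glue}, in one of two ways.
\begin{itemize}
\item If $a'_{p_i}=0$, let $x_{p_i}$ be $1$ for even $i$ and $0$ for odd $i$.
\item If $a'_{p_i}\geqslant1$, use Lemma \ref{gap} to choose $x_{p_i}\notin\dcl_{p_i}(C_{p_i}\cup[0,a'_{p_i}])$.
\end{itemize}
Suppose $x\in\dcl(Ceu)$, with $e$ from $\Div(a')$ and $u$ from $\Pow(b')$. All but finitely many $p_i$ lie outside $\supp(u)$. In the first case, Lemma \ref{local} shows that these primes have the same type over $Ceu$, and hence over $x$. In the second case it gives $x_{p_i}\in\dcl_{p_i}(C_{p_i}e_{p_i})$ at these primes. Both conclusions contradict the choice of $x$, so $x\notin N$.

Finally suppose $b\not\lesssim b'$. One possibility is that $b'_p=0<b_p$ for infinitely many primes, and hence for some $p\notin C$. Then $p\in\Pow(b)$. But by Lemma \ref{local}, all the conjugates of $p$ over $C$ have the same type over $N$, so $p\notin N$. Otherwise, by saturation, some prime $p$ satisfies $b_p>nh$ for all $n$, where $h=\max(b'_p,1)$. Since $N\cap F_p\subseteq\dcl_p(C_p\cup[0,h])$, Lemma \ref{gap} gives an element of $\Pow(b)$ outside $N$.
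\end{proof}

\section{Stably embedded sets in products}

We return to an arbitrary product. Fix $D\subseteq\M^n$ type-definable over $C$, and write $W=W(D)$ and $D|_R=\{d|_R:d\in D\}$. By Lemma \ref{local}, each $D_p$ is type-definable over $C_p$ in $F_p$. We will show that $D$ is stably embedded over $C$ exactly when it satisfies a local and a global condition:
\begin{enumerate}
\item[(L)] For every prime $p$, the set $D_p$ is stably embedded over $C_p$ in the $L$-structure $F_p$.
\item[(G)] There are a partition of $\PP$ into $C$-definable sets $Q,S,R$ and a $C$-definable family $X$ on $Q$ such that $S$ and $D|_R$ are finite, and
$$\textstyle D|_Q\subseteq\prod_QX\subseteq\dcl(CD).$$
\end{enumerate}

\begin{lemma}\label{needL}
If $D$ is stably embedded over $C$, then (L) holds.
\end{lemma}
\begin{proof}
Let $Z\subseteq F_p^{nk}$ be definable. The set $\{d\in D^k:d_p\in Z\}$ is the trace of a $Ce$-definable set, for some tuple $e$ from $D$. Suppose $y,y'\in D_p^k$ have the same $L$-type over $C_pe_p$. Take $d\in D^k$ with $d_p=y$, and change its $p$-part to $y'$. By Lemmas \ref{local} and \ref{swap}, the result is conjugate to $d$ over $Ce$. Hence $y\in Z$ if and only if $y'\in Z$. Now apply Lemma \ref{A:trace} in $F_p$.
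\end{proof}

To prove (G) we must pass from type-definable information to a definable box. The idea is to apply stable embeddedness to the graph of one sufficiently generic tuple. By compactness, the resulting definition remains correct on a definable neighbourhood, and genericity then controls every point of that neighbourhood.

\begin{lemma}\label{nbhd}
Suppose $D$ is stably embedded over $C$. Then there is a $C$-definable family $X$ on a set $Q\supseteq W$ such that $D_p\subseteq X_p$ for all $p\in Q$, and $(p,y)\in\dcl(CD)$ whenever $p\in Q\setminus C$ and $y\in X_p$.
\end{lemma}
\begin{proof}
The set $G=\{(p,y):p\in W,\ y\in D_p\}$ is type-definable over $C$, and $G\subseteq\dcl(CD)$ by Lemma \ref{moving}.

Consider the types over $C$ of triples $(p,\varepsilon,y)$ with $p\in\PP\setminus C$, $\varepsilon\in\{0,1\}\subseteq F_p$ and $y\in F_p^n$. They form a small set, and each of them is realized at unboundedly many primes. By Remark \ref{glue}, there are $r\in\M$ and $b\in\M^n$ such that each of these types is realized by $(q,r_q,b_q)$ for infinitely many $q$. Put
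$$Z=\{(q,b_q):r_q=1\}.$$
By Lemma \ref{A:transfer}, $Z$ has the same trace on $G$ as a $CD$-definable set. By Lemma \ref{A:trace}, there is a $C$-definable set $G'\supseteq G$ of local elements such that $Z\cap G'$ is $CD$-definable.

Let $(p,y)\in G'$ with $p\notin C$. Choose $q$ with $(q,r_q,b_q)\equiv_C(p,1,y)$, and obtain $r'$ from $r$ by changing its $q$-part to $0$. We claim that $r'b\equiv_Crb$. For an $L$-formula $\phi$ and a tuple $c$ from $C$, the sets of primes at which $\phi(r,b,c)$ and $\phi(r',b,c)$ hold can differ only at $q$. If either set contains $q$, then both are infinite by the choice of $r$ and $b$. So the claim follows from Fact \ref{qe}.

Thus $(Z\cap G')\setminus\{(q,b_q)\}$ is conjugate to $Z\cap G'$ over $C$, and is also $CD$-definable. Taking the difference of the two sets gives $(q,b_q)\in\dcl(CD)$. By conjugation, $(p,y)\in\dcl(CD)$.

Let $X_p$ be the fibre of $G'$ over $p$. The set $\{p:D_p\not\subseteq X_p\}$ is type-definable over $C$ and disjoint from $W$. Take for $Q$ any $C$-definable set that contains $W$ and avoids this set.
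\end{proof}

\begin{lemma}\label{needG}
If $D$ is stably embedded over $C$, then (G) holds.
\end{lemma}
\begin{proof}
Take $Q$ and $X$ from Lemma \ref{nbhd}. The box $\prod_QX$ contains $D|_Q$, so it is non-empty. The set $\{(p,y):p\in Q\setminus C,\ y\in X_p\}$ is type-definable over $C$ and lies in $\dcl(CD)$. It is the intersection of the definable sets $\{(p,y):p\in Q\setminus U,\ y\in X_p\}$, for $U\subseteq\PP\cap C$ finite. Applying Lemma \ref{A:transfer} and compactness to the graph $\{(p,x_p):p\in\PP\}$ of a tuple $x$, we obtain:
\begin{equation}\label{eq:almost}
\textstyle\text{for each }x\in\prod_QX\text{ there is a finite }U\subseteq\PP\cap C\text{ with }x|_{Q\setminus U}\in\dcl(CD).
\end{equation}

Call $p\in Q\cap C$ \emph{bad} if $X_p\not\subseteq\dcl(CD)$. If there were infinitely many bad primes, Remark \ref{glue} would give $x\in\prod_QX$ with $x_p\notin\dcl(CD)$ for infinitely many $p\in Q\cap C$, contrary to \eqref{eq:almost}. So there are only finitely many, and we remove them from $Q$. The new $Q$ is $C$-definable and contains $W$. It still satisfies \eqref{eq:almost}, since each element of the new box is the restriction of an element of the old one. The finitely many parts of $x$ omitted in \eqref{eq:almost} now lie in $\dcl(CD)$ as well. Hence $\prod_QX\subseteq\dcl(CD)$.

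Let $S$ be the set of primes $p\notin Q$ with $D_p$ infinite. If non-empty, it is type-definable over $C$, and by Lemma \ref{moving} it is contained in $C$. So it is finite. Put $R=\PP\setminus(Q\cup S)$. As $R\cap W=\varnothing$, the restriction $d|_R$ of $d\in D$ is determined by the type of $d$ over $C$ together with the parts $d_p$ for $p\in R\cap C$. Each of these parts ranges over a finite set. So $D|_R$ is small, and being type-definable it is finite.
\end{proof}

\begin{lemma}\label{suff}
If (L) and (G) hold, then $D$ is stably embedded over $C$.
\end{lemma}
\begin{proof}
Moving the primes with $|X_p|=1$ from $Q$ to $R$ preserves (G), so assume $|X_p|\geqslant2$ on $Q$. For $p\in Q$, each element of $X_p$ is the $p$-part of an element of $\prod_QX\subseteq\dcl(CD)$. Hence $D_p\subseteq X_p\subseteq\dcl_p(C_pD_p)$. By (L) and Lemma \ref{A:transfer}, $X_p$ is stably embedded over $C_p$.

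By Fact \ref{qe}, it is enough to define over $CD$ the trace on $D^m$ of a formula $\phi^{\geqslant k}(d,b)$, where $b$ is a tuple of parameters. We count separately the primes of $Q$, $S$ and $R$ at which $\phi(d_p,b_p)$ holds.

The family $\{y\in X_p^m:F_p\models\phi(y,b_p)\}$, for $p\in Q$, is $CD$-definable. On $Q\cap\supp(b)$ this is Lemma \ref{uniform}, which also shows that $Q\cap\supp(b)$ is $CD$-definable. On the rest of $Q$ the condition is $\phi(y,0)$.

Each of the finitely many $p\in S$ lies in $C$. By (L), the trace of $\phi(y,b_p)$ on $D_p^m$ is that of a $CD$-definable set.

Finally, the count on $R$ depends only on $d|_R$. This takes finitely many values, each of which lies in $\dcl(CD)$. Adding the three counts, truncated at $k$, gives the required definition.
\end{proof}

\begin{theorem}\label{thm:product}
In any product, a set $D\subseteq\M^n$ type-definable over $C$ is stably embedded over $C$ if and only if it satisfies (L) and (G). If $D$ is definable, then in (G) one may take $S=\varnothing$ and $X_p=D_p$.
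\end{theorem}
\begin{proof}
The equivalence follows from Lemmas \ref{needL}, \ref{needG} and \ref{suff}. If $D$ is definable, then $(D_p)$ is a $C$-definable family, so we may shrink $X_p$ to $D_p$. We may then add $S$ to $Q$, since $D_p\subseteq\dcl(CD)$ for $p\in C$.
\end{proof}

\section{Imaginaries}

From now on $\M\models T$, and $C=\acl(C)$ is a small subset of $\Meq$. By Lemma \ref{A:acl}, closing the base under $\acl$ does not affect stable embeddedness.

\begin{fact}[{\cite[Theorem 4.9]{Sto}}]\label{wei}
For every $e\in\Meq$ there is a real tuple $x$ with $e\in\dcl(x)$ and $x\in\acl(e)$.
\end{fact}

Thus $C=\dcl(C\cap\M)$, and the results of Sections 2 and 3 apply over $C\cap\M$. An individual imaginary need not be interdefinable with a real tuple \cite[Theorem 4.2]{Sto}. For sets this obstruction disappears.

\begin{theorem}\label{thm:real}
Every set $D\subseteq\Meq$ type-definable over $C$ is interdefinable over $C$ with a set of real tuples that is type-definable over $C$, and definable if $D$ is.
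\end{theorem}
\begin{proof}
By Fact \ref{wei} and compactness, the sort of $D$ is covered by the images of finitely many $\varnothing$-definable finite-to-one maps defined on sets of real tuples. A finite union of non-empty sets is interdefinable with their cartesian product. So we may assume that $D$ lies in the image of one such map $\pi$. Put $D'=\pi^{-1}(D)\subseteq\M^n$. Then $D\subseteq\dcl(D')$ and $D'\subseteq\acl(D)$, and we must show $D'\subseteq\dcl(CD)$.

Let $x\in D'$ and $e=\pi(x)$. Let $x'\neq x$ be one of the finitely many conjugates of $x$ over $Ce$, and choose a prime $p$ with $x_p\neq x'_p$. Then $p\in C\cup W(D')$. Lemma \ref{moving} gives $p\in\dcl(CD')\subseteq\acl(CD)$, and Lemma \ref{aclprime} then gives $p\in\dcl(CD)$. The part $x_p$ is algebraic over $Cep$, and $F_p^n$ has a $p$-definable linear order, so $x_p\in\dcl(Cep)\subseteq\dcl(CD)$.

We have found finitely many pairs $(p,x_p)\in\dcl(CD)$ that distinguish $x$ from its other conjugates over $Ce$. Hence $x\in\dcl(CD)$.
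\end{proof}

\section{Stably embedded sets in Skolem arithmetic}

We keep the conventions of Section 4.

\begin{lemma}\label{models}
Let $a$ be a $C$-definable supernatural number, and let $p_1,\dots,p_s\in C$ be distinct primes. Let $H_i\subseteq F_{p_i}$ be initial segments, type-definable over $C$. Then $\Div(a)\cup H_1\cup\dots\cup H_s$ is stably embedded over $C$.
\end{lemma}
\begin{proof}
Put $S=\{p_1,\dots,p_s\}$. Over $C$, the given set is interdefinable with
$$E=\{x:x_p\leqslant a_p\text{ for }p\notin S,\text{ and }x_{p_i}\in H_i\cup[0,a_{p_i}]\text{ for each }i\}.$$
Each $E_p$ is an initial segment, so (L) holds by Lemma \ref{presb}. Condition (G) holds with $Q=\PP\setminus S$, $R=\varnothing$ and $X_p=[0,a_p]$. Apply Theorem \ref{thm:product} and Lemma \ref{A:transfer}.
\end{proof}

\begin{theorem}\label{thm:def}
Let $D\subseteq\Meq$ be non-empty and $C$-definable.
\begin{enumerate}
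\item There are $C$-definable supernatural numbers $a\leqslant b$ such that $D$ is interdefinable over $C$ with $\Div(a)\cup\Pow(b)$.
\item Two such pairs $(a,b)$ and $(a',b')$ give sets interdefinable over $C$ if and only if $a\approx^*a'$ and $b\approx b'$.
\item The set $D$ is stably embedded over $C$ if and only if $b\lesssim^*a$. This happens if and only if $D$ is interdefinable over $C$ with $\Div(c)$ for some $C$-definable supernatural number $c$.
\end{enumerate}
Thus, up to interdefinability over $C$, the stably embedded $C$-definable sets correspond bijectively to the $C$-definable supernatural numbers modulo $\approx$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:real} we may assume that $D$ is real. By Lemmas \ref{normal} and \ref{width}, $D$ is interdefinable over $C$ with a finite union of sets $\Div(a^i)\cup\Pow(b^i)$. Let $a$ be the pointwise maximum of the $a^i$, and let $b$ be the pointwise maximum of $a$ and the $b^i$. Each $x\in\Div(a)$ is the pointwise maximum of the elements $\min(x,a^i)\in\Div(a^i)$, and $\Pow(b)$ is the union of the sets $\Pow(a^i)$ and $\Pow(b^i)$. This proves (1). Part (2) follows from Lemma \ref{compare}.

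For (3), suppose $D$ is stably embedded over $C$. For $x\in\Div(b)$, the set $\Pow(x)$ is a definable subset of $\Pow(b)\subseteq\dcl(CD)$. By Lemma \ref{A:transfer} it is $CD$-definable, and it determines $x$. So $\Div(b)\subseteq\dcl(CD)$, and Lemma \ref{compare}, applied to the pairs $(b,b)$ and $(a,b)$, gives $b\lesssim^*a$.

If $b\lesssim^*a$, then by (2) the set $D$ is interdefinable over $C$ with $\Div(b)$. If $D$ is interdefinable over $C$ with some $\Div(c)$, then it is stably embedded by Lemmas \ref{models} and \ref{A:transfer}. The last assertion is (2) for pairs of the form $(c,c)$.
\end{proof}

A pair $(a,b)$ that works over $C$ also works over every larger set. So whether a definable set of $T^{\mathrm{eq}}$ is stably embedded does not depend on the choice of defining parameters.

\begin{theorem}\label{thm:typedef}
A set $D\subseteq\Meq$ type-definable over $C$ is stably embedded over $C$ if and only if it is interdefinable over $C$ with a set
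$$\Div(a)\cup H_1\cup\dots\cup H_s\cup Y_0,$$
where $a$ is a $C$-definable supernatural number, $p_1,\dots,p_s\in C$ are distinct primes, each $H_i$ is an initial segment of $F_{p_i}$ type-definable over $C$, and $Y_0$ is a small subset of $F_{p_1}\cup\dots\cup F_{p_s}$.
\end{theorem}
\begin{proof}
Suppose $D$ is stably embedded over $C$. By Theorem \ref{thm:real} and Lemma \ref{A:transfer} we may assume that $D$ is real. Take $Q,S,R,X$ from Theorem \ref{thm:product}, and write $S=\{p_1,\dots,p_s\}$. The finite sets $S$ and $D|_R$ lie in $\acl(C)=C$. So $D$ is interdefinable over $C$ with
$$\textstyle\prod_QX\cup D_{p_1}\cup\dots\cup D_{p_s}.$$
Extend $X$ by $X_p=\{0\}$ outside $Q$. By Lemma \ref{width}, the box is interdefinable over $C$ with some $\Div(a)$. Put $H_i=H(D_{p_i})$, computed over $C_{p_i}$. By (L) and Lemma \ref{presb}, $D_{p_i}$ is interdefinable over $C$ with the union of $H_i$ and a small subset of $F_{p_i}$. This gives the required form.

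Conversely, suppose $D$ has this form, and put $E=\Div(a)\cup H_1\cup\dots\cup H_s$. By Lemma \ref{models}, $E$ is stably embedded over $C$, and hence over $CY_0$. Since $D\subseteq\dcl(CY_0E)$, Lemma \ref{A:transfer} shows that every definable set has the same trace on $D^k$ as a set definable over $CY_0E\subseteq\dcl(CD)$.
\end{proof}

Without parameters, we recover Stonestrom's trichotomy and extend it to type-definable sets in all sorts.

\begin{corollary}
A set $D\subseteq\Meq$ type-definable over $\varnothing$ is stably embedded if and only if it is interdefinable with $\{0\}$, with the set of squarefree elements, or with $\M$. The non-empty $\varnothing$-definable subsets of $\Meq$ fall into exactly six interdefinability classes, three of which are stably embedded.
\end{corollary}
\begin{proof}
The unit is the only real element algebraic over $\varnothing$. So $\acl(\varnothing)$ contains no prime, and it equals $\dcl(\varnothing)$ by Fact \ref{wei}. In Theorem \ref{thm:typedef} we therefore have $s=0$ and $Y_0=\varnothing$. All primes have the same type and $\dcl_p(\varnothing)=\omega$, so a $\varnothing$-definable supernatural number is a constant in $\omega\cup\{\infty\}$. Modulo $\approx$ or $\approx^*$ it is exactly one of $0,1,\infty$. There are six pairs $a\leqslant b$ of these, and $b\lesssim^*a$ only when $a=b$.
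\end{proof}

We finish with examples showing what changes beyond definable sets.

\begin{example}
The sets $H_i$ and $Y_0$ cannot be omitted from Theorem \ref{thm:typedef}. Fix a non-standard $c\in F_p$ and let $C=\acl(c)$. Put
$$H=\{t\in F_p:nt<c\text{ for all }n\in\omega\},$$
and let $D$ be the set of $y\in F_p$ with $rc<y<r'c$ for all rationals $r<\sqrt2<r'$. For any $y\in D$, the set $D$ is interdefinable with $H\cup\{y\}$, so it is stably embedded over $C$.

By (P1), $\dcl(CD)\cap F_p$ meets only countably many cosets of the group generated by $H$. So every initial segment of $F_p$ inside $\dcl(CD)$ is contained in $H$. But $y\notin\dcl(CH)$, again by (P1). Hence every presentation of $D$ as in the theorem has $Y_0\cap F_p\neq\varnothing$.
\end{example}

\begin{example}
For type-definable sets the base matters. Let $Y\subseteq F_p$ consist of the elements congruent to $0$ modulo every $m\geqslant1$. Then $H(Y)=F_p$, while by (P1) each element of $\dcl_p(Y)$ is at finite distance from $Y$. By Lemma \ref{presb} and Theorem \ref{thm:product}, $Y$ is not stably embedded over $p$. It becomes stably embedded if we also name one element of $F_p$ with each possible sequence of residues.
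\end{example}

\begin{remark}\label{rem:limit}
Let $V$ be the set of elements whose exponents are bounded by a standard integer. It is a union of $\varnothing$-definable sets, and it is interdefinable with the stably embedded set of squarefree elements. Nevertheless, not every trace on $V$ is that of a $V$-definable set.

To see this, choose distinct primes $p_i$ and an element $c$ with $c_{p_i}=i$ for $i\in\omega$. For any tuple $e$ from $V$, there are $i<j$ such that $e_{p_i}$ and $e_{p_j}$ are the same tuple of standard integers. By Lemma \ref{local}, the $j$-th powers of $p_i$ and $p_j$ have the same type over $e$. Both lie in $V$, but only the second divides $c$.
\end{remark}

\appendix
\section{Traces of definable sets}

These lemmas hold in any $\kappa$-saturated structure, with imaginaries allowed. They are standard; compare the appendix of \cite{CH} and, for definable sets, \cite[Lemma C.2]{Sto}. Let $D$ and $E$ be type-definable over a small set $B$, and let $Z$ be definable with arbitrary parameters.

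\begin{lemma}\label{A:trace}
If membership in $Z$ of an element of $E$ depends only on its type over $B$, then $Z$ has the same trace on $E$ as a $B$-definable set. If two definable sets have the same trace on $E$, then they have the same trace on some $B$-definable superset of $E$.
\end{lemma}
\begin{proof}
In the first statement, the types over $B$ realized in $E\cap Z$ and in $E\setminus Z$ form disjoint closed sets, so a formula over $B$ separates them. The second statement is compactness.
\end{proof}

\begin{lemma}\label{A:transfer}
Suppose $D$ is stably embedded over $B$ and $E\subseteq\dcl(BD)$. Then every definable set has the same trace on $E^k$ as a $BD$-definable set. In particular, if $D$ and $E$ are interdefinable over $B$, then $E$ is stably embedded over $B$.
\end{lemma}
\begin{proof}
We may assume $k=1$. Let $Z$ be definable over $b$. Choose a small $D_0\subseteq D$ such that, for all $m$, every $Bb$-definable set has the same trace on $D^m$ as a $BD_0$-definable set.

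Suppose $g,g'\in E$ have the same type over $BD_0$. Write $g=f(d)$, with $f$ a $B$-definable partial function and $d\in D^m$. Choose $d'$ with $d'g'\equiv_{BD_0}dg$, so that $d'\in D^m$ and $g'=f(d')$. By the choice of $D_0$, we have $d\in f^{-1}(Z)$ if and only if $d'\in f^{-1}(Z)$. Now apply Lemma \ref{A:trace} over $BD_0$.
\end{proof}

\begin{lemma}\label{A:acl}
The set $D$ is stably embedded over $B$ if and only if it is stably embedded over $\acl(B)$.
\end{lemma}
\begin{proof}
It is enough to show that the trace on $D^k$ of a formula $\phi(x,b)$ with $b\in\acl(BD)$ is the trace of a $BD$-definable set. Let $\chi(y)$ be an algebraic formula over $BD$ satisfied by $b$. For each solution $b'$ of $\chi$ such that $\phi(x,b')$ has a different trace, choose a point of $D^k$ at which the two traces differ. Let $\chi'(y)$ say that $\chi(y)$ holds and that $\phi(x,y)$ takes the same truth values as $\phi(x,b)$ at these finitely many points. Then $\exists y\,(\chi'(y)\wedge\phi(x,y))$ is a formula over $BD$ with the required trace.
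\end{proof}

\end{document}
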